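# Pinball dynamics: ergodicity and slow energy growth in switching Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold and Zharnitsky proposed a two-parameter family of discontinuous twist maps as a model of energy growth in switched Hamiltonian systems. We determine the typical behavior throughout this family. For every twist exponent $z\ge-1$, every invariant lattice of actions and almost every value of the second parameter, the map is conservative and ergodic. The range of $z$ is sharp and includes the pinball map. Along almost every orbit the action at time $k$ is $O((\log k)^{2+\varepsilon})$, and it reaches order $\log k$ infinitely often. Geometrically, this is a Kerckhoff–Masur–Smillie theorem for a class of infinite translation surfaces that need not be periodic.

## 1. Introduction

For a smooth twist map close to an integrable one, KAM curves confine the action for all time. Impacts and switching make the map discontinuous, and this protection is lost. Unbounded orbits are known in several such systems, including Fermi–Ulam models with a nonsmooth wall [DD] and outer billiard about a half-disc [DF]. These constructions rely on resonances or on hyperbolicity. Much less is known about the typical orbit when neither is available.

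Arnold and Zharnitsky [AZ] isolated this problem in a model family, the $\alpha z$-maps, and identified $-1\le z<1$ as the difficult range. For $z=-1$, the pinball map, they constructed an unbounded orbit at a countable set of resonant parameters. At nonresonant parameters they expected an equidistributed angle and an oscillating action, as in Kesten's theory of discrepancy sums.

We prove that for almost every parameter the map is ergodic on its infinite phase space. Almost every orbit is therefore unbounded, recurrent and equidistributed. For $z\neq0$ the rotation angle depends on the action, so the methods developed for skew products do not apply. We argue instead by complex analysis in the parameter.

## 2. The $\alpha z$-map and infinite staircases

The map of [AZ] is
$$x_1=x+\alpha|y|^z \bmod 1,\qquad y_1=y+\operatorname{sgn}(x_1-\tfrac12). \tag{1}$$
We write $|y|^z$ so that it is defined for both signs of $y$. As explained in [AZ], the exponents $z=-1,\frac12,1$ model the pinball, a particle in a switching potential, and a saw-tooth Fermi–Ulam accelerator.

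Each lattice $y\in y_0+\mathbb Z$ is invariant. We treat a larger class. Let $(\omega_n)_{n\in\mathbb Z}$ be any sequence with
$$C_0^{-1}(1+|n|)^z\le\omega_n\le C_0(1+|n|)^z,\qquad z\ge-1, \tag{2}$$
and define on $\mathbb T\times\mathbb Z$
$$F_\alpha(x,n)=\big(x_1,\ n+\operatorname{sgn}(x_1-\tfrac12)\big),\qquad x_1=x+\alpha\omega_n .$$
This map preserves the product of Lebesgue and counting measures.

To keep the action positive, restrict to $n\ge0$ and replace the kick from $0$ to $-1$ by the half-turn $x\mapsto x+\frac12$. This *half-line map* is the quotient of $F_\alpha$, with $\omega_{-1-n}=\omega_n$, by the symmetry $(x,n)\mapsto(x+\frac12,-1-n)$.

**Zero twist.** For $\omega_n\equiv1$, Conze and Keane [CK] proved ergodicity for irrational $\alpha$. Kesten [K] showed that $\log k$ is the scale of the action.

**Nonzero twist.** Bounded and escaping orbits for $z=1$ and rational $\alpha$ were studied in [ADDW]. Málaga Sabogal [M] proved ergodicity for a Baire generic sequence of rotation angles. This gives no information about a prescribed sequence.

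**Infinite translation surfaces.** $F_\alpha$ is a section of the straight-line flow on an infinite staircase. On compact translation surfaces almost every direction is ergodic [KMS]. In infinite area this is known for some periodic surfaces [HW, RT] and for Baire generic ones [MT]; see [BL] for generic covers and a recent account. It fails for other periodic staircases [FU]. The recently announced ergodicity of irrational triangular billiards [O] concerns a finite measure and is not used here.

## 3. Main results

**Theorem 1.** *Assume (2). For Lebesgue almost every $\alpha$, the map $F_\alpha$ is conservative and ergodic.*

**Corollary.** *Let $z\ge-1$ and $y_0\notin\mathbb Z$. For almost every $\alpha$, the map (1) is conservative and ergodic on $\mathbb T\times(y_0+\mathbb Z)$. The same holds for the half-line map on $\mathbb T\times\{y_0,y_0+1,\dots\}$, for every $y_0>0$.*

Thus almost every orbit is dense in its lattice. By Hopf's theorem, it visits any two arcs, on any two levels, in the ratio of their lengths.

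**Theorem 2.** *Assume (2). There is an absolute constant $c_1>0$ such that, for almost every $\alpha$ and almost every orbit $(x_k,n_k)$,*
$$\limsup_{k\to\infty}\frac{|n_k|}{\log k}\ge c_1,\qquad |n_k|=O\big((\log k)^{2+\varepsilon}\big)\ \text{ for every }\varepsilon>0 .$$

**Remark 1.** The restriction $z\ge-1$ is necessary. For $z<-1$ the series $\sum\omega_n$ converges, and a set of positive measure escapes to infinity [AZ]. Exceptional $\alpha$ exist: if $\alpha\omega_n\equiv\frac12 \pmod 1$, no orbit crosses level $n$. We do not describe the exceptional set, and we do not close the gap between the exponents in Theorem 2.

**Remark 2.** Several ideas come from earlier work. Forni [F] studied translation flows through the complex structures of the Teichmüller disc. Lemma 2 below is a finite-time inequality in the spirit of the genus zero Siegel–Veech formula of Eskin, Kontsevich and Zorich [EKZ]. Proposition 1 adapts the covering arguments of [KMS, MW]. The use of harmonic functions along a holomorphic motion follows Astala [As].

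## 4. Proof of Theorem 1

### The staircase and its quotient

Put $h_0=0$ and $h_{n+1}=h_n+\omega_n$. Call the cylinder $\mathbb T\times[h_n,h_{n+1}]$ *level* $n$. Glue the arc $(\frac12,1)$ of its top to the same arc of the bottom of level $n+1$. Glue the arc $(0,\frac12)$ of its top to the same arc of the bottom of level $n-1$. This gives a translation surface $M$. The flow in direction $(\alpha,1)$ has $F_\alpha$ as its return map to the bottom circles, so it suffices to study this flow.

The half-turns $(x,h)\mapsto(-x,h_n+h_{n+1}-h)$ of the levels fit together into an involution $\iota$. The quotient $M/\iota$ is a strip, which we translate to $[0,\frac12]\times\mathbb R$. The *vertices* at heights $h_n$ divide its two walls into *sides*, and each side is folded in half.

Cut the strip at heights $h_{\pm N}$ and fold the two cuts as well. The result is a flat sphere $S_N$ of area at most $N^C$. Its $4N+2$ midpoints of sides are cone points of angle $\pi$, called *poles*. All vertices become one point $\infty$, of angle $\Theta=4\pi N$. There are no other singularities.

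By Gauss–Bonnet, a regular closed geodesic of $S_N$ separates exactly two poles from $\infty$. A maximal disc swept out by parallel closed geodesics, together with the segment joining its two poles, is a *pocket*. It lifts to an $\iota$-invariant maximal cylinder in the orienting double cover of $S_N$. This is a cylinder of $M$ if it stays away from the two cuts. We use the same letter for a pocket and its lift.

### Metrics

For $\operatorname{Im}\tau>0$ put $Z_\tau=x-\tau h$. The *$\tau$-metric* is $|dZ_\tau|^2/\operatorname{Im}\tau$, with area form $dx\,dh$. Fix a base point $\tau_*$. Lengths and angles refer to the $\tau_*$-metric unless stated otherwise.

Identify $\alpha$ with the direction $\theta\in\mathbb R/\pi\mathbb Z$ of $(\alpha,1)$. The uniform distribution of $\theta$ is the harmonic measure from $\tau_*$. Let $\tau(\theta,t)$ be the point at hyperbolic distance $2t$ from $\tau_*$ on the ray towards $\alpha$. Its metric multiplies the length of a vector at angle $\vartheta$ to $\theta$ by
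$$\kappa_t(\vartheta)=(e^{2t}\sin^2\vartheta+e^{-2t}\cos^2\vartheta)^{1/2},\qquad \frac1\pi\int_0^\pi\kappa_t^{-2}\,d\vartheta=1. \tag{3}$$

Let $Y$ be a pocket with direction $\theta_Y$ and circumference $L_Y$. Let $d_Y$ be the distance to $\partial Y$, and put $Y_s=\{d_Y>s\}$. The *depth* of $p\in Y$ at $(\theta,t)$ is
$$\frac{d_Y(p)}{L_Y\,\kappa_t(\theta-\theta_Y)^2}.$$
This is the ratio of distance to circumference in the $\tau(\theta,t)$-metric. If two distinct pockets meet, the closed geodesics of each cross the other completely. Hence:

**(D)** Two pockets that each contain a point of depth greater than $1$ at $(\theta,t)$ are equal or disjoint.

Put $Y^t=Y_s$ with $s=20e^{-2t}L_Y$. Let $\mathcal Y(\theta,t)$ be the set of pockets with $|\theta-\theta_Y|\le e^{-2t}$ and $Y^t\ne\emptyset$. Points of $Y^t$ then have depth at least $10$, so these pockets are disjoint. For a nonnegative set function $G$, a change of variables gives
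$$\int_0^T\mathbb E_\theta\big[\mathbf 1_{|\theta-\theta_Y|\le e^{-2t}}\big]\,G(Y^t)\,dt=\frac1{20\pi L_Y}\int_{20e^{-2T}L_Y}^{20L_Y}G(Y_s)\,ds. \tag{4}$$

Below, $Q$ is a closed disc in $M$ that projects injectively into the interior of the strip. The symbols $\mathbb P,\mathbb E$ refer to uniform $p\in Q$ and uniform $\theta$. Constants $C,c$ may depend on $(\omega_n)$, $\tau_*$, the discs and other fixed data, but not on $N,t,T$.

### Four lemmas

The first lemma is a Bessel inequality. Write $\rho(A)=\int_A\rho$.

**Lemma 1.** *Let $\rho$ be bounded with compact support in the regular part of $M$. For a finite family of $\iota$-invariant maximal cylinders of $M$ put*
$$\Sigma=\sum_Y\frac1{L_Y}\int_0^\infty\rho(Y_s)^2\,ds .$$
*There is an $\iota$-invariant Lipschitz function $f$, vanishing outside these cylinders, with $\int\rho f=\Sigma$ and $\int|\nabla f|^2=2\Sigma$. If $\int\rho=0$, then $\Sigma$ is bounded independently of the family.*

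The second says that an orbit follows a periodic one at a fixed proportion of all scales, however large the surface is. Put $c_0=1/2000$.

**Lemma 2.** *For large $T$ and $N=\lceil T^3\rceil$,*
$$\int_0^T\mathbb P\{p\in Y^t\text{ for some }Y\in\mathcal Y(\theta,t)\}\,dt\ge c_0T .$$

The third allows us to pass between $M$ and $S_N$.

**Lemma 3.** *For almost every $\alpha$, the upper bound of Theorem 2 holds almost everywhere, and $F_\alpha$ is conservative.*

The fourth says that at scale $t$ the disc $Q$ is spread over only $O(t)$ pockets.

**Lemma 4.** *For every $\delta>0$ there is $K$ with the following property. Let $T$ be large, $N=\lceil T^3\rceil$ and $c_0T/2\le t\le T$. There is an event $\mathcal B_t$ of probability at least $1-\delta$ such that, for each $\theta$, at most $Kt$ pockets $Y\in\mathcal Y(\theta,t)$ have a point $p\in Y^t$ with $(p,\theta)\in\mathcal B_t$.*

Informally, if the flow were not ergodic, then scale $t$ would contribute about $1/t$ to the sum in Lemma 1. The sum would diverge. Here is the proof.

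### Deduction of Theorem 1

**Step 1: a good set.** Put $\delta=c_0/100$. Suppose that for a set of $\alpha$ of positive outer measure the flow is conservative but has a nontrivial invariant set $A$.

Near density points of $A$ and of its complement, choose discs $Q,Q'$ of equal radius from a countable family. Arrange that $|Q\setminus A|+|4Q'\cap A|$ is very small compared with $|Q|$. By Hopf's ratio ergodic theorem, the ratio of the times spent in $4Q'$ and in $Q$ converges. The integral of the limit over $Q\cap A$ is at most $|4Q'\cap A|$. So the limit is below $\frac14$ outside a fraction $\delta$ of $Q$.

One pair of discs has this last property for a measurable set of $\alpha$ of positive measure. Choose $\tau_*$ just above a density point of that set, so that the set has probability at least $1-\delta$. Put
$$\rho=\mathbf 1_{2Q}-\mathbf 1_{2Q'} .$$

Fix $r>0$ smaller than the distances from $Q$ to $\partial(2Q)$ and from $2Q'$ to $\partial(4Q')$. Take it also smaller than the length of any straight segment joining levels $n$ and $m$ with $|m|\ge2|n|+2$. This is possible because $z\ge-1$.

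By Egorov's theorem and Lemma 3, there are $L_0$ and an event $\mathcal G$ of probability at least $1-4\delta$ on which every orbit segment from $p$ of length $L\ge L_0$:

1. spends at most half as long in $4Q'$ as in $Q$;
2. spends time greater than $4|2Q|/r$ in $Q$;
3. stays in the levels $|n|\le(\log L)^{5/2}$.

For the third property, note that by Lemma 3 such a segment has at most $L^2$ steps when $L$ is large. Only finitely many directions carry a closed geodesic shorter than $L_0$ that meets $Q$. We also require that $\theta$ avoid a neighborhood of these directions on $\mathcal G$.

**Step 2: shadowing.** Let $T$ be large and $c_0T/2\le t\le T$. Suppose $(p,\theta)\in\mathcal G$ and $p\in Y^t$ with $Y\in\mathcal Y(\theta,t)$. Then $L_Y\ge L_0$. Also $L_Y\le e^{2t}/2$, since $20e^{-2t}L_Y^2\le N^C$.

The orbit of $p$ makes a full turn around the cylinder $Y$. It drifts by at most $2e^{-2t}L_Y$, so it stays inside $Y$. By property 3, this turn is also an orbit segment in $M$. It meets each perpendicular transversal of $Y$ once.

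By property 2, the width of $Y$ is less than $r$; otherwise $Y\cap 2Q$ would have area greater than $|2Q|$. Hence $Y$ lies in the levels $|n|\le2(2t)^{5/2}+2$ and is a cylinder of $M$.

A transversal whose orbit point is in $Q$ lies in $2Q$. A transversal that meets $2Q'$ has its orbit point in $4Q'$. Property 1 therefore gives $|Y^t\cap2Q'|\le\frac12|Y^t\cap2Q|$, and so
$$\rho(Y^t)\ge\tfrac12|Y^t\cap Q|. \tag{5}$$

**Step 3: counting.** Call $Y\in\mathcal Y(\theta,t)$ *good* if $Y^t$ contains a point $p$ with $(p,\theta)\in\mathcal G\cap\mathcal B_t$. Let $q(\theta,t)$ be the fraction of $Q$ covered by the sets $Y^t$ of good pockets. By Lemma 2,
$$\int_{c_0T/2}^T\mathbb E\,q\,dt\ge c_0T/2-5\delta T\ge c_0T/4 .$$
There are at most $KT$ good pockets. By (5) and the Cauchy–Schwarz inequality,
$$\int_{c_0T/2}^T\mathbb E\sum_{Y\text{ good}}\rho(Y^t)^2\,dt\ \ge\ \frac{|Q|^2}{4KT}\int_{c_0T/2}^T\mathbb E\,q^2\,dt\ \ge\ \frac{c_0^2|Q|^2}{64K}. \tag{6}$$
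Add this over infinitely many $T$ for which the intervals $[c_0T/2,T]$ are disjoint. By (4), the sums $\Sigma$ of Lemma 1 are unbounded. This contradiction proves Theorem 1. ∎

## 5. Proofs

The classical facts (F1)–(F5) used below are stated in the appendix.

### Proof of Lemma 1

Put
$$f_Y=\frac1{L_Y}\int_0^{d_Y}\rho(Y_s)\,ds\ \text{ on }Y,\qquad f_Y=0\ \text{ elsewhere}.$$
By Fubini's theorem, $\int\rho f_Y$ is the term of $\Sigma$ corresponding to $Y$. The integral $\int|\nabla f_Y|^2$ is twice that term.

The gradients of different $f_Y$ are orthogonal. Parallel cylinders are disjoint. If $Y,Y'$ are not parallel, each component of $Y\cap Y'$ is a parallelogram crossing both. The integral of $\nabla f_Y\cdot\nabla f_{Y'}$ over it factors. One factor is the integral of the transverse derivative of $f_Y$ across the full width of $Y$, which is zero.

So $f=\sum f_Y$ has the stated properties. If $\int\rho=0$, the Poincaré inequality on a fixed connected domain containing the support of $\rho$ gives $\Sigma\le C\sqrt{2\Sigma}$. ∎

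### Conformal coordinates

Let $t$ be large, with $\log N\le t\le N$. Let $\tau$ range over a small neighborhood of the closed hyperbolic disc $\mathbb D_t$ of radius $2t$ about $\tau_*$.

The coordinate $Z=Z_\tau$ makes $S_N$ a Riemann sphere. Let $w_\tau$ be a uniformizing coordinate with $w_\tau(\infty)=\infty$, normalized by the positions of two poles. By the Ahlfors–Bers theorem, $w_\tau(p)$ is holomorphic in $\tau$ for each $p$. Moreover,
$$dZ^2=\frac{dw^2}{P_\tau(w)},$$
where $P_\tau$ is a polynomial whose zeros are the poles. Its leading coefficient is holomorphic in $\tau$, because a horizontal closed geodesic has period $1$.

Put $r_0=e^{-4t}$. Saddle connections have $Z$-length at least $ce^{-2t}/N$. So the region $U=\{0<|Z|<r_0\}$ around $\infty$ is an embedded cone. It lies within distance $Ce^{-2t}$ of the vertices. Parametrize it by
$$Z=r_0e^{i\zeta},\qquad\zeta=\xi+ig,\qquad\xi\in\mathbb R/\Theta\mathbb Z,\quad g>0,$$
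measuring $\xi$ from the horizontal ray at the vertex $(0,0)$. In these coordinates $U$ does not depend on $\tau$.

Let $W_\tau(\zeta)$ be the corresponding value of $w_\tau$. It is univalent in $\zeta$. It is holomorphic in $\tau$, being obtained by inverting $Z=\int_\infty^w P_\tau^{-1/2}dw$.

The two ends of the segment $h=0$ correspond to $\xi_1=0$ and $\xi_2=\Theta/2$. Let $|\zeta|_*$ be the distance from $\zeta$ to $\{\xi_1,\xi_2\}$. Vertices at height $h_n$ correspond to $|\xi|_*=\pi|n|+O(1)$. Put $\zeta_j=\xi_j+it$.

Rescale $w$ so that $W_\tau'(\zeta_j)=1$ for one $j$; this preserves holomorphic dependence. Apply (F1) in the variable $e^{-2\pi i\zeta/\Theta}$. It gives $N^{-C}\le|W'|e^{-2\pi g/\Theta}\le N^C$ for $g\ge1$. Let $\Omega$ be the compact region bounded by $W(\{g=1\})$. By this estimate and Koebe's theorem,
$$\operatorname{diam}\Omega\le N^C,\qquad \Omega\supset\text{the }N^{-C}\text{-neighborhood of }w(S_N\setminus U). \tag{7}$$
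On $U$ we have $|P|=|W'|^2e^{2g}r_0^{-2}$. With the maximum principle this gives
$$|P|\le N^Cr_0^{-2}\ \text{ on }\Omega,\qquad |P|\le N^Cr_0^{-2}e^{3g}\ \text{ outside }\Omega. \tag{8}$$

### Proof of Lemma 2

Take $t=T$ and $\tau=\tau(\theta,T)$. The idea is that the mean value property forces poles to be very close to $w(p)$ on average. A cluster of exactly two poles is a deep pocket. Other small clusters give short loops, and we first show that these are rare.

For $k\ge1$, let $\mathcal E_k(\delta)$ be the event that a Jordan curve of $\tau$-length less than $\delta$ separates $p$ and exactly $k$ poles from $\infty$. Let $\mathcal E_0(\delta)$ be the event that the $\tau$-ball of radius $\delta$ about $p$ is not an embedded Euclidean disc.

**Proposition 1.** *For $0\le k\le13$ and $\delta>0$, we have $\mathbb P(\mathcal E_k(\delta))\le CN\delta^{2^{-k-2}}$.*

*Proof.* We may assume that $\delta$ is small.

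*The case $k=0$.* The points within $\tau$-distance $\sqrt\delta$ of a singularity have area at most $CN\delta$. For any other $p$, the disc of radius $\sqrt\delta$ is immersed. An overlap within radius $\delta$ must come from a translation, since a half-turn would have a fixed point in the disc. So $p$ lies in a pocket at depth at least $m=\delta^{-1/2}/4$.

Fix $p$ and $Y$, and note that $d_Y(p)/L_Y\le C$. By the formula for $\kappa_T$, the set of $\theta$ giving depth at least $m$ has measure at most $2m^{-1/2}$ times that of the set giving depth greater than $1$. The latter sets are disjoint for different $Y$, by (D). This proves the case $k=0$.

*The case $k\ge1$.* Fix $p$ and regard it as a puncture, together with the poles and $\infty$. Let $\gamma$ be a homotopy class of the curves in question. By (F5), its minimal $\tau$-length is
$$\ell_\gamma(\theta)=\sum_i l_i\,\kappa_T(\theta-\theta_i),$$
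with $l_i,\theta_i$ independent of $\theta$. Put $V_\gamma=e^T\sum l_i$. Then $V_\gamma\ge1$, and
$$|\ell_\gamma(\theta)-\ell_\gamma(\theta')|\le V_\gamma|\theta-\theta'|,\qquad \ell_\gamma(\theta)+\ell_\gamma(\theta')\ge\tfrac2\pi V_\gamma|\theta-\theta'| .$$
So $I_\gamma=\{\ell_\gamma<\delta\}$ has diameter at most $\pi\delta/V_\gamma$. It is nonempty for finitely many $\gamma$. Let $I'_\gamma$ be the arc of radius $\sqrt\delta/V_\gamma$ about a point of $I_\gamma$.

Select disjoint arcs $I'_\gamma$ greedily, longest first. The sets $I_\gamma$ of the selected classes have total measure at most $C\sqrt\delta$. If $\gamma$ is not selected, then $I'_\gamma$ meets a selected $I'_{\gamma'}$ with $V_{\gamma'}\le V_\gamma$. Hence $\ell_{\gamma'}<4\sqrt\delta$ on $I_\gamma$.

For $\theta\in I_\gamma$ we thus have two nonhomotopic Jordan curves, in general position, each shorter than $4\sqrt\delta$. Let $B$ be the component containing $p$ of the intersection of their interiors. It is a Jordan domain with perimeter less than $8\sqrt\delta$. It has fewer than $k$ poles, since otherwise $\partial B$ would be homotopic to both curves.

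If $B$ has $j\ge1$ poles, then $\mathcal E_j(8\sqrt\delta)$ occurs. If it has none, then $\mathcal E_0(20\sqrt\delta)$ occurs. Indeed, suppose the ball of radius $20\sqrt\delta$ were Euclidean. Neither curve could lie in it, so the ball of radius $16\sqrt\delta$ would lie in $B$. This contradicts the maximum principle for the developing map of $B$.

Therefore
$$\mathbb P(\mathcal E_k(\delta))\le C\sqrt\delta+\sum_{j<k}\mathbb P(\mathcal E_j(20\sqrt\delta)),$$
and induction completes the proof. ∎

Let $a_1\le a_2\le\cdots$ be the logarithms of the distances from $w(p)$ to the zeros of $P$. Let $u(s)$ be the mean of $\log(e^s|P|^{-1/2})$ on the circle $|w-w(p)|=e^s$. By Jensen's formula,
$$u(s)=s-\tfrac12\log|P(w(p))|-\tfrac12\sum_j(s-a_j)^+ .$$
This function is concave, with slope $1-k/2$ on $[a_k,a_{k+1}]$. Its maximum is
$$u_*=\tfrac12(a_1+a_2)-\tfrac12\log|P(w(p))| .$$

The $Z$-area of $S_N$ is at least $2\pi\int e^{2u}ds\ge\pi e^{2u_*}$. Hence
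$$u_*\le\tfrac12\log\operatorname{Im}\tau+C\log N. \tag{9}$$
The mean of $\log\operatorname{Im}\tau$ over $\partial\mathbb D_T$ is $\log\operatorname{Im}\tau_*-2\log\cosh T$. So $\mathbb Eu_*\le-T+C\log N$.

The function $\log|P_\tau(w_\tau(p))|$ is harmonic in $\tau$. At $\tau_*$ it equals $2\log|dw/dZ|$, which is at most $C\log N$ by (7) and Cauchy's estimate. Therefore
$$\mathbb E\,\tfrac12(a_1+a_2)\le-T+C\log N. \tag{10}$$

By (7) and (8), there is $s_0=-C\log N$ with $u(s_0)\ge-4T-C\log N$. Beyond $a_{14}$ the slope of $u$ is at most $-6$. So $a_{14}\ge s_0-(u_*-u(s_0))/6$, and
$$\mathbb E\,a_{14}\ge-T/2-C\log N. \tag{11}$$

We now examine the gaps. Put $\Lambda=\log(10^3N)$ and suppose $a_{k+1}-a_k>2\Lambda$. On the annulus
$$a_k+\Lambda\le\log|w-w(p)|\le a_{k+1}-\Lambda$$
we have $P=\text{const}\cdot(w-w(p))^ke^{\varphi}$ with $|\varphi|\le1/50$. A circle of radius $e^s$ in this annulus has $Z$-length at most $7e^{u(s)}$.

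For $k=1$ take the inner circle, and for $k\ge3$ take the outer one. By (9), its $\tau$-length is at most $N^Ce^{-(a_{k+1}-a_k)/2}$. Proposition 1 then gives
$$\mathbb E(a_{k+1}-a_k)\le C\log N\qquad\text{for }k=1,3,4,\dots,13 .$$
Comparing with (10) and (11), we obtain
$$\mathbb E(a_3-a_2)\ge T/2-C\log N .$$

For $k=2$, let $2\pi i\varpi$ be the period of $Z$ around the annulus. The function $\operatorname{Re}(Z/\varpi)$ is single-valued there. In the coordinate $\log(w-w(p))$, its gradient is within $0.03$ of $(1,0)$. Its complete level curves are closed geodesics of $Z$-length $2\pi|\varpi|$ surrounding $p$. So $p$ lies in a pocket at depth at least $\frac17(a_3-a_2)-C\log N$.

The largest depth of $p$ at $(\theta,T)$ therefore has mean at least $T/14-C\log N$. A pocket with $d_Y(p)/L_Y<40e^{-2T}$ gives depth below $40$. By (3),
$$\mathbb E_p\sum_{Y:\ d_Y(p)/L_Y\ge40e^{-2T}}\frac{d_Y(p)}{L_Y}\ \ge\ \frac T{14}-C\log N .$$
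By (D) at $t=0$, at most one term exceeds $20$, and that term is bounded.

For each other term, apply (4) with $G(A)=\mathbf 1_A(p)$. The right side is at least $d_Y(p)/(40\pi L_Y)$. Sum over $Y$, using the disjointness of $\mathcal Y(\theta,t)$. Since $14\cdot40\pi<2000$, Lemma 2 follows. ∎

### A test function

Lemmas 3 and 4 use a function that measures the level and has little energy outside $U$. Here energy means the Dirichlet integral, which is conformally invariant.

Fix a compact set $J\subset\mathbb R\setminus\{0\}$ and $\alpha_0\in J$. Let $D$ be large, $\ell\ge1$, and $De^\ell\le N/C_1$ with $C_1$ a large constant. Put
$$\epsilon_0=\min(1,D^z),\qquad\tau_0=\alpha_0+i\epsilon_0 .$$

**Proposition 2.** *For $\tau=\tau_0$ there is a continuous function $\psi:S_N\to[0,\ell]$ with the following properties, uniformly in $\alpha_0,D,\ell$.*

*(a) Outside $U$, it equals $0$ on the levels $|n|\le D/C$ and equals $\ell$ on the levels $|n|\ge N/2$. Its energy outside $U$ is at most $Ct/D$.*

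*(b) In $U$,*
$$\psi=\min\big(\log^+(|\zeta|_*/D),\ell\big)+O(1),\qquad|\nabla\psi|\le\frac C{D+|\zeta|_*},$$
*and $\psi=\ell$ for $|\zeta|_*\ge CDe^\ell$. Also $\psi\ge\min(\log^+(g/D),\ell)$, and $\psi=0$ on the segments $\xi=\xi_j$, $g\le D$.*

*Proof.* Use the coordinates $(x',\sigma)=(x,h)$ if $z\ge0$, and $(x',\sigma)=(\epsilon_0x,\ h-x/\alpha_0)$ if $z<0$. The strip is $0\le x'\le\epsilon_0/2$. The metric $|dZ_{\tau_0}|^2$ is uniformly comparable to $dx'^2+d\sigma^2$. Because $z\ge-1$, a side of level $n$ meets only $\sigma$-intervals $[h_m,h_{m+1}]$ with $1+|m|$ comparable to $1+|n|$.

Put $m_n=\frac13\min(\omega_{n-1},\omega_n,1)$. Let $\Psi(\sigma)$ equal $\min(\log^+(|n|/D),\ell)$ on $[h_n+m_n,\ h_{n+1}-m_{n+1}]$, and interpolate linearly. Its energy on the truncated strip is at most
$$C\epsilon_0\sum_{D\le|n|\le N}\frac1{n^2m_n}\le\frac{C\log N}D .$$

We correct $\Psi$ so that it respects the folds. Let $e$ be a side of level $n$, with midpoint $\sigma_e$. Let $x_e$ be the distance to its wall. For $\sigma\in e$ put
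$$\chi_e=\Big(1-\frac{x_e}{\min(\operatorname{dist}(\sigma,\partial e),\ \epsilon_0/5)}\Big)^+,$$
and put $\chi_e=0$ otherwise. These cutoffs have disjoint supports apart from the vertices. The function
$$\psi_0=\Psi+\sum_e\chi_e\,(\Psi(\sigma_e)-\Psi)$$
is constant on each side, so it descends to $S_N\setminus\{\infty\}$.

The correction on $e$ is $O(1/|n|)$ and vanishes for $|n|<D/C$. It is supported within $C\epsilon_0$ of the endpoints of $e$. There $|\nabla\chi_e|$ is at most $C$ over the distance to the nearest endpoint. So the terms containing $\nabla\chi_e$ have energy at most $Cn^{-2}\log(1/r_0)$ outside $U$. The remaining terms are bounded by $|\nabla\Psi|$. Summing over $e$ proves (a) for $\psi=\psi_0$.

The boundary values $b(\xi)$ of $\psi_0$ on $\partial U$ satisfy the estimates in (b). In $U$ define
$$\psi=\max\big\{b(\xi),\ \min(\log^+(g/D),\ell)\big\}.$$
Where the first expression is the larger, $g\le C(D+|\xi|_*)$. Where the second is the larger and is nonconstant, $|\xi|_*\le Cg$. This gives (b). ∎

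We now transport $\psi$ to other values of $\tau$. Regard $\psi|_U$ as a fixed function of $\zeta$, and on the sphere with parameter $\tau$ put
$$\eta(\tau)=\min_v\Big(\int_U|\nabla(v-\psi)|^2+\int_{S_N\setminus U}|\nabla v|^2\Big). \tag{12}$$

**The function $\eta\ge0$ is harmonic in $\tau$.** To see this, let $\beta=\mathbf 1_U\,d\psi$, and let $\Pi_\tau$ be the orthogonal projection onto exact forms. Then $\eta=\|\beta\|^2-\|\Pi_\tau\beta\|^2$, and $\|\beta\|$ does not depend on $\tau$. If $\beta$ is smooth and compactly supported in $U$, put $\mu=d{*}\beta$. Then
$$\|\Pi_\tau\beta\|^2=-\frac1{2\pi}\iint\log|W_\tau(\zeta)-W_\tau(\zeta')|\,\mu(\zeta)\,\mu(\zeta'),$$
which is harmonic in $\tau$. Approximation of a general $\beta$ in $L^2$ is uniform in $\tau$. This proves the claim.

Taking $v=\psi$ gives $\eta(\tau_0)\le Ct/D$. The Poisson kernel of $\mathbb D_t$ at $\tau_0$ is at least $c/\epsilon_0$ on the arc $|\alpha-\alpha_0|\le\epsilon_0$. So every nonnegative harmonic function $H$ satisfies
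$$\int_{|\alpha-\alpha_0|\le\epsilon_0}H(\tau(\alpha,t))\,d\alpha\le C\epsilon_0H(\tau_0). \tag{13}$$
Cover $J$ by $O(1/\epsilon_0)$ such intervals, and use on each interval its own $\psi$. Then
$$\int_J\eta(\tau(\alpha,t))\,d\alpha\le Ct/D. \tag{14}$$

### Proof of Lemma 3

Let $\Phi_N(\alpha)$ be the measure of the points that enter level $1$ from level $0$ and reach level $N+1$ before returning to level $0$. Fix $0<\nu<\frac12$ and put $t=N^\nu$.

Form a sphere from the rectangles of the strip at levels $1,\dots,N$. Attach a *cap* $[0,\frac12]\times[0,1]$ at each end, and fold all outer sides. Use $Z_\tau$ on the levels and the fixed coordinate $x-ih$ on the caps. The construction of $w_\tau$ and $U$ applies unchanged. The union $U'$ of $U$ with the caps does not depend on $\tau$, because the angles at $\infty$ between horizontal rays do not.

Take $\ell=1$ and $D=N/(eC_1)$. Extend $\psi_0$ by $0$ to the lower cap and by $1$ to the upper cap, and continue it into $U$ as before. Define $\eta$ by (12) with $U'$ in place of $U$. The proof of (14) is unchanged.

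Suppose $\Phi_N(\alpha)\ge e^{-t/2}$ with $\alpha\in J$. The crossing orbits form at most $CN$ parallel bands, since the edges of the bands lie on the $O(N)$ separatrices. Take the widest band. The middle third of it joins an interval $I$ on the lower cap to an interval $I'$ on the upper cap, with $|I|\ge e^{-t/2}/CN$. This middle third avoids $U$ and has area at most $N^C$.

Let $v$ be the minimizer at $\tau(\alpha,t)$, and write $v_I$ for its mean on $I$. The $\tau$-metric contracts the flow direction by $e^{-t}$. Integrating along the band gives
$$|v_I-v_{I'}|^2\le N^C|I|^{-2}e^{-2t}\eta\le\eta .$$

On the other hand, $v-\psi$ has energy at most $\eta$ on $U'$. Join $I$ to $I'$ inside $U'$ by a chain of $O(t)$ domains as in (F4). Grow dyadically from $I$ to the size of the cap. Shrink dyadically into a corner until the chain enters $U$. Then grow in the coordinate $\zeta$ to size $\Theta$, and reverse these steps at the other end.

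Since $\psi=0$ on $I$ and $\psi=1$ on $I'$, we get $|v_{I'}-v_I-1|^2\le Ct\eta$. The two estimates force $\eta\ge c/t$. By (14),
$$\big|\{\alpha\in J:\Phi_N(\alpha)\ge e^{-N^\nu/2}\}\big|\le CN^{2\nu-1}.$$
This is summable over dyadic $N$. So for almost every $\alpha$, we have $\Phi_N<e^{-N^\nu/2}$ for all large dyadic $N$.

The points of level $0$ that pass level $N$ within $k$ steps have measure at most $k\Phi_N$. Take $k=e^{N^\nu/4}$ and apply Borel–Cantelli. This gives $n_k\le C(\log k)^{1/\nu}$ for large $k$, almost everywhere on level $0$. Shifting the index handles other initial levels. The symmetry $(x,n)\mapsto(x+\frac12,-n)$ handles the downward direction, since (2) is symmetric. Letting $\nu\uparrow\frac12$ proves the upper bound.

Finally, suppose that $A$ is a wandering set of positive measure. A subset of $A$ of positive measure has its first $k$ images in $O((\log k)^3)$ levels. These images are disjoint, which is impossible for large $k$. So $F_\alpha$ is conservative. ∎

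### Proof of Lemma 4

The plan is to find a disc in the $w$-plane that contains the image of most of $Q$ but only $O(t)$ poles.

Choose $J$ of probability at least $1-\delta/2$. Use Proposition 2 with $D=t$ and $\ell=\log(N/C_1t)$. By (b), the energy of $\psi$ is at most $C(1+m)$ on $U\cap\{\psi\le m\}$, and at most $C$ on $\{g<t/2\}$.

**Step 1: the point $w(p)$ stays near $W(\zeta_j)$.** For $j=1,2$ put
$$\varrho_j=t\,|W_\tau'(\zeta_j)|,\qquad H_j(\tau)=\log\frac{4\,|w_\tau(p)-W_\tau(\zeta_j)|}{\varrho_j}.$$
This function is harmonic in $\tau$. It is nonnegative by Koebe's theorem, because $p\notin U$.

At $\tau_0$, the function $\psi$ vanishes on a continuum $A$ containing $p,\zeta_1,\zeta_2$. It is at least $m$ on $A'=\{g\ge te^m\}\cup\{\infty\}$. The energy of $\min(\psi,m)$ is at most $C(1+m)$. For a large fixed $m$, (F2) and Koebe's distortion theorem give
$$\operatorname{diam}w(A)\le\operatorname{dist}(w(A),w(A'))\le|W(\zeta_j)-W(\xi_j+ite^m)|\le C\varrho_j .$$
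Thus $H_j(\tau_0)\le C$. By (13), (14) and Markov's inequality, there is a constant $K_1$ such that the event
$$\mathcal B_t=\{\alpha\in J,\ \ \eta\le K_1,\ \ H_1\le K_1,\ \ H_2\le K_1\}$$
has probability at least $1-\delta$. Here the functions are evaluated at $\tau(\theta,t)$.

**Step 2: few poles lie near $W(\zeta_j)$.** Fix $\theta$ with $\alpha\in J$ and $\eta\le K_1$. Let $v$ be the minimizer in (12). The difference $\phi=v-\psi$ is harmonic on the disc $U\cup\{\infty\}$, with energy at most $K_1$. Choose $j$ for which $\phi(\zeta_j)$ is the smaller, and add a constant so that $\phi(\zeta_j)=0$.

Consider a point $\zeta$ with $g\ge t/2$. By (b), its hyperbolic distance in this disc from the nearer of $\zeta_1,\zeta_2$ is at most $C(1+\psi(\zeta))$. By (F3),
$$v\ge\psi-C\sqrt{1+\psi}\ge\psi/2-C\qquad\text{on }\{g\ge t/2\}.$$

Take a large constant $m$. Then $v\le m$ on $A=\{|\zeta-\zeta_j|\le t/2\}$, and $v\ge2m$ on $A'=\{g\ge te^{5m}\}\cup\{\infty\}$. Within $U$, the set $\{v<2m\}$ lies in $\{g<t/2\}\cup\{\psi\le5m\}$. So $\min(v,2m)$ has energy at most $Cm$.

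Since $\operatorname{diam}W(A)\ge\varrho_j/4$, fact (F2) gives
$$\operatorname{dist}(W(A),W(A'))\ge(ce^{cm}-1)\,\varrho_j/4 .$$
Let $B$ be the disc of radius $e^{K_1}\varrho_j$ about $W(\zeta_j)$. Fix $m$ so large that $2B$ misses $W(A')$.

Normalize $W'(\zeta_j)=1$, so that $|P(W(\zeta_j))|\ge r_0^{-2}$. By (8),
$$\max_{2B}\log|P|-\log|P(W(\zeta_j))|\le C\log N+3te^{5m}.$$
Jensen's formula shows that $B$ contains at most $Kt$ poles.

**Step 3: the poles of the pocket lie in $B$.** Let $(p,\theta)\in\mathcal B_t$ and $p\in Y^t$ with $Y\in\mathcal Y(\theta,t)$. The annulus
$$10e^{-2t}L_Y<d_Y<20e^{-2t}L_Y$$
has modulus at least $5$ in the $\tau$-metric. It stays at $\tau$-distance at least $ce^{-t}$ from $\infty$, while $U$ has $\tau$-radius at most $Ce^{-3t}$. So it separates $Y^t$ from $U$. By (F2),
$$\operatorname{diam}w(Y^t)\le|w(p)-W(\zeta_j)|\le e^{K_1}\varrho_j/4 .$$
Both poles of $Y$ therefore lie in $B$. The pockets of $\mathcal Y(\theta,t)$ are disjoint, so at most $Kt$ of them arise in this way. ∎

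### Proof of Theorem 2

The upper bound is Lemma 3. For the lower bound, suppose that $\limsup|n_k|/\log k<c_1$ on a set of positive measure of parameters and initial points.

As in Step 1 of Section 4, choose $Q$, $\tau_*$ and an event $\mathcal G$ of probability at least $1-5\delta$. This time omit $Q'$ and property 1. Replace property 3 by $|n|\le2c_1\log L$.

Step 2 of Section 4 shows that a good pocket at scale $t$ is a cylinder of $M$ lying in the levels $|n|\le10c_1t$. These levels contain at most $50c_1t$ poles, so there are at most that many good pockets.

Take $\rho=\mathbf 1_Q/|Q|$. The computation (6) shows that each interval $[c_0T/2,T]$ contributes at least $c_0^2/(800c_1)$. Sum over disjoint intervals below $T$ and use (4). We obtain a finite family of cylinders, lying in the levels $|n|\le T$, with
$$\Sigma\ge\frac{c'}{c_1}\log T-C,$$
where $c'>0$ is absolute.

The function $f$ of Lemma 1 descends to $S_N$, with $N=\lceil3T\rceil$. It vanishes on the levels $|n|>T$. Work in the $\tau_*$-metric, with a cone $U$ of radius $c/T$ around $\infty$.

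Build a chain as in (F4), starting from $Q$. First go to a fixed half-annulus at the vertex $(0,0)$. Then shrink dyadically into $U$. Finally, grow dyadically in the coordinate $\zeta$ to a square of size $T$ on which $f=0$. Apart from its fixed initial part, this chain has at most $C'\log T+C$ members. Their shapes and the constant $C'$ are absolute. Hence
$$\Sigma=\int\rho f\le\big(C''\sqrt{\log T}+C\big)\sqrt{2\Sigma},$$
with $C''$ absolute. The two bounds on $\Sigma$ are incompatible if $c_1$ is a small absolute constant. ∎

## Appendix. Classical facts

**(F1)** [P] If $f$ is univalent on a disc of radius $r$ about $a$, its image contains the disc of radius $r|f'(a)|/4$ about $f(a)$. More generally, Koebe's distortion theorem bounds $|f(b)-f(a)|/|f'(a)|$ on compact subsets of any domain of univalence, in a scale-invariant way. If $f(u)=u+O(1)$ is univalent on $|u|>1$, then
$$1-|u|^{-2}\le|f'(u)|\le(1-|u|^{-2})^{-1}.$$

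**(F2)** Let $A\subset\mathbb C$ and $A'\ni\infty$ be disjoint continua. If $v\le a$ on $A$ and $v\ge a+m$ on $A'$, with $m>0$, then
$$\log\Big(32\Big(1+\frac{\operatorname{dist}(A,A')}{\operatorname{diam}A}\Big)\Big)\ge\frac{2\pi m^2}{\int|\nabla v|^2}.$$
This is Teichmüller's modulus estimate [Ah]. In particular, a separating annulus of modulus $5$ forces $\operatorname{diam}A\le\operatorname{dist}(A,A')$.

**(F3)** A harmonic function $\phi$ on a disc satisfies
$$|\phi(a)-\phi(b)|^2\le C\,(1+d(a,b))\int|\nabla\phi|^2,$$
where $d$ is the hyperbolic distance. This follows from the power series of $\phi$ and Cauchy–Schwarz.

**(F4)** Let $R_0,\dots,R_m$ be domains that, after rescaling in conformal coordinates, are uniformly bi-Lipschitz to a disc. Suppose consecutive domains overlap in a fixed proportion, and each point lies in boundedly many of them. Then the means of $\phi$ on $R_0$ and $R_m$ differ by at most $C\sqrt m\,\|\nabla\phi\|_2$. The end domains may be replaced by boundary segments of comparable size. This follows from the Poincaré and trace inequalities and Cauchy–Schwarz.

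**(F5)** [St, DLR] Take an essential class of Jordan curves on a half-translation surface with punctures. The infimum of their lengths is the length of a closed geodesic or of a finite chain of saddle connections. This representative is characterized by angle conditions, so it is unchanged by affine deformations.
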